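# A short proof of the twisted Burnside–Frobenius theorem for residually finite groups of finite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi$ be an automorphism of a residually finite group $G$ with finitely many twisted conjugacy classes. Troitsky showed that $G$ is virtually soluble if it has finite upper rank, and that the twisted Burnside–Frobenius theorem holds for $\varphi$ if $G$ has finite Prüfer rank. We give short proofs of both theorems. The original argument rests on the Shalev–Jaikin-Zapirain theorem on almost regular automorphisms. We replace it by an argument using the Cayley–Hamilton theorem and the Hilbert basis theorem. We do not use the classification of finite simple groups, powerful $p$-groups or graded Lie rings.

## 1. Introduction

For an automorphism $\varphi$ of a group $G$, the *twisted class* of $g\in G$ is
$$[g]_\varphi=\{xg\varphi(x)^{-1}:x\in G\}.$$
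The number of these classes is the *Reidemeister number* $R(\varphi)$. It does not increase on passing to the quotient by a $\varphi$-invariant normal subgroup. If $G$ is abelian, the classes are the cosets of the image of $1-\varphi$.

A group has *(Prüfer) rank* at most $r$ if each finitely generated subgroup can be generated by $r$ elements. This property passes to subgroups and quotients. A group has *upper rank* at most $r$ if all its finite quotients have rank at most $r$.

We prove the two main theorems of Troitsky [Tr].

**Theorem A.** *Let $G$ be a residually finite group of finite upper rank, with an automorphism $\varphi$ such that $R(\varphi)<\infty$. Then $G$ is virtually soluble.*

**Theorem B.** *Let $G$ be a residually finite group of finite Prüfer rank, with an automorphism $\varphi$ such that $R(\varphi)<\infty$. Then $R(\varphi)$ equals the number of equivalence classes of finite-dimensional irreducible unitary representations $\pi$ of $G$ with $\pi\circ\varphi\cong\pi$.*

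### Previous work

The conclusion of Theorem B, known as TBFT$_f$, is a version of a conjecture of Fel'shtyn and Hill. Fel'shtyn and Troitsky [FeT] proved it for virtually polycyclic groups. The only earlier proof of Theorems A and B known to me is that of [Tr].

There, Theorem A is deduced from two results. The first is Jabara's bound on the number of fixed points in terms of $R(\varphi)$ [Jab]. The second, which carries the difficulty, is a theorem of Jaikin-Zapirain [JZ] extending work of Shalev [Sh]: a finite group of rank $r$ with an automorphism having $m$ fixed points has a characteristic soluble subgroup of $(m,r)$-bounded index and $r$-bounded derived length. Its proof relies on the classification of finite simple groups, powerful $p$-groups and Lie ring methods. Theorem B is then deduced in [Tr] by analysing automorphisms of arbitrary abelian groups of finite rank.

### What is new

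The statements are Troitsky's. The proof is simplified in two ways.

1. **Theorem A is proved directly, with no result about fixed points.** We let $G\rtimes\langle\varphi\rangle$ act simultaneously on all finite characteristic sections of the form $(\mathbb Z/m)^s$ arising in finite quotients of $G$. By Cayley–Hamilton, the whole coset $G\varphi$ satisfies a single monic polynomial in this action. Passing to a Noetherian ring then handles all primes and prime powers at once.

2. **Theorem B needs no structure theory of infinite abelian groups.** Our induction uses the profinite closure of the derived subgroup in place of the derived subgroup itself. The analysis in [Tr, §3] is then replaced by the equality $|\ker|=|\operatorname{coker}|$ for endomorphisms of finite abelian groups.

The second change also avoids a faulty step in the arXiv text of [Tr]; I have not compared the journal version. Theorem 3.4 there asserts that an automorphism of an abelian group of finite rank with finite Reidemeister number has finitely many fixed points. But let $\varphi$ act on $\mathbb Q/\mathbb Z=\bigoplus_p\mathbb Z(p^\infty)$ as multiplication by $1+p$ on the $p$-component. Then $1-\varphi$ is onto, so $R(\varphi)=1$, while the fixed subgroup $\bigoplus_p\mathbb Z/p$ is infinite.

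We do not recover the uniform bounds of [JZ]. Theorems A and B do not assert them.

### Results assumed

We quote two theorems on finite groups. Neither concerns automorphisms.

- **Feit–Thompson** [FT]. Groups of odd order are soluble.
- **Tate** ([Ta]; see [Hup, Satz IV.4.7]). Let $P$ be a Sylow $p$-subgroup and $N$ a normal subgroup of a finite group. If $P\cap N$ lies in the Frattini subgroup $\Phi(P)$, then $N$ has a normal $p$-complement.

We also use the following textbook facts about a connected linear algebraic group $H$ over an algebraically closed field [Hum, §§19, 21, 27].

- The pairs $T\le B$, with $T$ a maximal torus and $B$ a Borel subgroup, are all conjugate under $H$.
- If $H$ is not soluble, its quotient by its radical is a nontrivial semisimple group. The images of $T$ and $B$ are a maximal torus and a Borel subgroup of this quotient, and the sum of the corresponding positive roots is nonzero.

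Everything else we use is standard algebra.

## 2. Finite quotients

Write $G(n)$ for the intersection of all subgroups of $G$ of index at most $n$. It is characteristic. If $G$ is residually finite, then $\bigcap_nG(n)=1$. We write $G^{(i)}$ for the derived series and $\gamma_i(G)$ for the lower central series.

The following lemma is well known. Part (a) is M. Hall's counting argument, and part (b) follows Lubotzky and Mann [LM].

**Lemma 1.** *Let $G$ have upper rank at most $r$.*

*(a) Every $G(n)$ has finite index in $G$.*

*(b) For all sufficiently large $n$, the image of $G(n)$ in every finite quotient of $G$ is soluble.*

*Proof.* (a) A subgroup of index at most $n$ is the stabiliser of $1$ in some action on $\{1,\dots,n\}$. So an $r$-generator group has at most $(n!)^r$ such subgroups. Any finitely many subgroups of finite index in $G$ are preimages of subgroups of a single finite quotient. Hence the same bound holds for $G$.

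(b) Consider a chain $G=N_0>\dots>N_k$ of normal subgroups of finite index in which every $N_{i-1}/N_i$ is insoluble. We claim that $k\le r$.

To prove this we may factor out $N_k$ and assume that $G$ is finite. Let $P$ be a Sylow $2$-subgroup, and put $P_i=(P\cap N_i)\Phi(P)$. Suppose $P_{i-1}=P_i$. With bars denoting images modulo $N_i$, we get
$$\overline P\cap\overline{N_{i-1}}=\overline{P\cap N_{i-1}}\le\overline{\Phi(P)}=\Phi(\overline P).$$
By Tate and Feit–Thompson, $N_{i-1}/N_i$ is soluble, a contradiction. Thus $P_0>\dots>P_k\ge\Phi(P)$. Since $|P:\Phi(P)|\le2^r$, the claim follows.

Now choose such a chain in the original group with $k\ge0$ maximal. Then $N_k/(N_k\cap N)$ is soluble for every normal subgroup $N$ of finite index in $G$. Any $n\ge|G:N_k|$ will do. ∎

## 3. Cosets that satisfy a polynomial

**Lemma 2.** *Let $\Lambda$ be a commutative Noetherian ring, let $H\le \mathrm{GL}_r(\Lambda)$, and let $t\in \mathrm{GL}_r(\Lambda)$ normalise $H$. Suppose that a monic polynomial $f\in\Lambda[X]$ satisfies $f(ht)=0$ for all $h\in H$. Then $H$ is virtually soluble.*

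Over a field this is known. It is a special case of a result of Avni and Gelander [AG, Corollary 1.3], and is closely related to results of Steinberg [St, §10] and of Bhunia and Bose [BB]. We give a direct proof.

*Proof.* **Fields.** First let $\Lambda$ be a field, which we may take to be algebraically closed. The hypotheses pass to the identity component of the Zariski closure of $H$. So we may assume that $H$ is closed and connected, and we show that it is soluble.

Choose a maximal torus $T$ and a Borel subgroup $B\ge T$. After replacing $t$ by another element of $Ht$, we may assume that $t$ normalises both. Then $t$ permutes the finitely many weight spaces of $T$ in $\Lambda^r$. Some power $t^e$, with $e\ge1$, preserves each of them and therefore centralises $T$. Define a morphism $\nu:T\to T$ by
$$\nu(s)=\prod_{i=0}^{e-1}t^ist^{-i}=(st)^et^{-e}.$$
The matrices $(st)^e$ and $t^e$ commute, and $f(st)=f(t)=0$. So every eigenvalue of $\nu(s)$ has the form $(\lambda/\mu)^e$, where $\lambda,\mu$ are nonzero roots of $f$. As $T$ is diagonalisable, $\nu(T)$ is finite. It is also connected, so $\nu(T)=1$.

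Suppose $H$ is not soluble. Pull back to $T$ the sum of the positive roots of the quotient of $H$ by its radical. This gives a nontrivial character $\chi$ of $T$. Since $t$ normalises $B$ and $T$, it permutes the positive roots and so fixes $\chi$. Hence
$$\chi(s)^e=\chi(\nu(s))=1\qquad\text{for all }s\in T.$$
This is impossible, because the character group of a torus is torsion-free.

**Noetherian rings.** In general $\Lambda$ has finitely many minimal primes $\mathfrak p_i$, and their intersection $I$ is a nilpotent ideal. Since $f$ is monic, the field case applies over the fraction field of each $\Lambda/\mathfrak p_i$. So the image of $H$ in the finite product $\prod_i\mathrm{GL}_r(\Lambda/\mathfrak p_i)$ is virtually soluble.

The kernel of this map lies in $1+M_r(I)$. That group is nilpotent, with central series $1+M_r(I^j)$, $j\ge1$. Hence $H$ is virtually soluble. ∎

## 4. Proof of Theorem A

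Let $r\ge1$ bound the upper rank of $G$, and put $R=R(\varphi)$. Form $\Gamma=G\rtimes\langle t\rangle$, where $tgt^{-1}=\varphi(g)$. For $x,g\in G$ we have
$$x(gt)x^{-1}=xg\varphi(x)^{-1}t.$$
So the coset $Gt$ consists of $R$ orbits under conjugation by $G$. Let $y_1,\dots,y_R$ represent them.

Call a section $V=M/N$ a *layer* if $N<M$ are characteristic subgroups of finite index in $G$ and $V\cong(\mathbb Z/m_V)^s$ for some $m_V\ge2$ and $s\ge1$. Since $V\le G/N$, we have $s\le r$.

**Step 1. For some $n$ and $d$, the group $G(n)^{(d)}$ acts trivially on every layer.**

We may assume that layers exist. The group $\Gamma$ acts on each layer by conjugation. Choosing a basis and adding an identity block gives a homomorphism
$$\rho_V:\Gamma\to \mathrm{GL}_r(\mathbb Z/m_V).$$
Let $f_V$ be the product of the characteristic polynomials of $\rho_V(y_1),\dots,\rho_V(y_R)$. It is monic of degree $rR$. By Cayley–Hamilton it vanishes on all of $\rho_V(Gt)$.

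Take products over all layers:
$$\Lambda=\prod_V\mathbb Z/m_V,\qquad D=\prod_V\rho_V(G)\le \mathrm{GL}_r(\Lambda),\qquad \tau=(\rho_V(t))_V.$$
The $f_V$ all have the same degree, so they are the coordinates of one monic polynomial $f\in\Lambda[X]$. Checking each coordinate, we see that $\tau$ normalises $D$ and that $f(h\tau)=0$ for all $h\in D$.

We now descend to a finitely generated subring, a familiar device in the study of residually finite groups (compare [Se]). Each $\rho_V(G)$ is a finite quotient of $G$, so it can be generated by $r$ elements. Choose $a_1,\dots,a_r\in D$ whose $V$-coordinates generate $\rho_V(G)$ for every $V$. Let $\Lambda_0\subseteq\Lambda$ be the subring generated by the coefficients of $f$ and the entries of $a_1^{\pm1},\dots,a_r^{\pm1},\tau^{\pm1}$. By the Hilbert basis theorem, $\Lambda_0$ is Noetherian.

The group $H=D\cap \mathrm{GL}_r(\Lambda_0)$ is normalised by $\tau$. By Lemma 2 it has a soluble subgroup of finite index, say of index $n$ and derived length $d$. Since $H$ contains the $a_i$, it maps onto every $\rho_V(G)$. So every $\rho_V(G)$ has a subgroup of index at most $n$ and derived length at most $d$. The preimage of that subgroup in $G$ contains $G(n)$. Hence $\rho_V(G(n)^{(d)})=1$ for all $V$, which proves Step 1.

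Increasing $n$ preserves this conclusion, so we may assume that $n$ also satisfies Lemma 1(b). Put $K=G(n)^{(d)}$.

**Step 2. The group $K$ is nilpotent of class at most $2r$.**

Fix $l\ge1$, and let $E$ be the image of $K$ in the finite group $G/G(l)$. By the choice of $n$, the group $E$ is soluble. The terms of its derived and lower central series have characteristic preimages of finite index in $G$.

Let $A$ be an abelian quotient of one such term by another. Write it additively as
$$A\cong\mathbb Z/m_1\oplus\dots\oplus\mathbb Z/m_r,\qquad 1=m_0\mid m_1\mid\dots\mid m_r.$$
The characteristic series $A=m_0A\ge m_1A\ge\dots\ge m_rA=0$ has factors
$$m_{i-1}A/m_iA\cong\bigl(\mathbb Z/(m_i/m_{i-1})\bigr)^{r-i+1}.$$
Each factor is trivial or a layer, so $E$ acts trivially on it. Therefore
$$[A,\underbrace{E,\dots,E}_{r}]=0.\tag{1}$$

Applying (1) to the factors of the derived series shows that $E$ is nilpotent. Applying it to the abelian group $\gamma_{r+1}(E)/\gamma_{2r+2}(E)$ gives $\gamma_{2r+1}(E)=\gamma_{2r+2}(E)$. Hence $\gamma_{2r+1}(E)=1$.

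This holds for every $l$, so $\gamma_{2r+1}(K)\le\bigcap_lG(l)=1$, which proves Step 2.

Thus $G(n)$ is soluble. It has finite index by Lemma 1(a). ∎

## 5. Proof of Theorem B

We need one standard observation, attributed to Gonçalves in [Tr]. We also write $\varphi$ for the automorphisms it induces on quotients.

**Lemma 3.** *Suppose $R(\varphi)<\infty$, and let $N$ be a normal subgroup of $G$ with $\varphi(N)=N$. If $\varphi$ has finitely many fixed points on $G/N$, then $R(\varphi|_N)<\infty$.*

*Proof.* Let $C/N$ be the fixed subgroup of $G/N$. For $a\in N$, the element $xa\varphi(x)^{-1}$ lies in $N$ exactly when $x\in C$. So $C$ acts on $N$ by twisted conjugation with at most $R(\varphi)$ orbits. Each of them splits into at most $|C:N|$ orbits of $N$. ∎

The next proof passes through a finite-by-abelian quotient, as in [Tr], but follows only the class of the identity.

**Proposition 4.** *Under the hypotheses of Theorem B, the class $[1]_\varphi$ contains a subgroup of finite index in $G$.*

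*Proof.* By Theorem A, some $G(n)$ is soluble. By Lemmas 1(a) and 3 we may replace $G$ by this subgroup. So assume $G^{(d)}=1$, and use induction on $d$. The case $d=0$ is trivial.

For $d\ge1$, let $G^n$ be the subgroup generated by all $n$th powers, and put
$$H=\bigcap_{n\ge1}G'G^n.$$
This is a characteristic subgroup containing $G'$. Its image in any finite quotient $F$ of $G$ lies in $F'$, as we see by taking $n=|F|$. Residual finiteness therefore gives $H^{(d-1)}=1$.

Each $G/G'G^n$ is abelian of finite rank and finite exponent, hence finite. The number of fixed points of $\varphi$ on it is
$$|\ker(1-\varphi)|=|\operatorname{coker}(1-\varphi)|\le R(\varphi).$$
Any finitely many distinct elements of $G/H$ remain distinct in some $G/G'G^n$. So $\varphi$ has at most $R(\varphi)$ fixed points on $G/H$, and Lemma 3 gives $R(\varphi|_H)<\infty$. By induction, for some $m$ the subgroup $M=H(m)$ satisfies
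$$M\subseteq[1]_{\varphi|_H}\subseteq[1]_\varphi.$$
It is characteristic in $G$, and its index $c=|H:M|$ is finite.

Put $Q=G/M$. Since $|Q'|\le c$, every conjugacy class of $Q$ has at most $c$ elements. So the centraliser of every element contains $Z=Q(c)$. Thus $Z$ is central, characteristic and of finite index in $Q$. By Lemma 3, $R(\varphi|_Z)<\infty$. As $Z$ is abelian, this says that
$$W=\{z\varphi(z)^{-1}:z\in Z\}$$
is a subgroup of finite index in $Z$, hence in $Q$.

If $w\in G$ maps into $W$, then $w=xa\varphi(x)^{-1}$ for some $x\in G$ and $a\in M$. Hence $w\in[a]_\varphi=[1]_\varphi$. So the preimage of $W$ is the required subgroup. ∎

*Proof of Theorem B.* Let $g_1,\dots,g_R$ represent the twisted classes, and define $\varphi_i(x)=g_i\varphi(x)g_i^{-1}$. For all $y\in G$ we have
$$[y]_{\varphi_i}\,g_i=[yg_i]_\varphi,$$
so $R(\varphi_i)=R$. Applying Proposition 4 to each $\varphi_i$, we find one subgroup $N=G(n)$ with $Ng_i\subseteq[g_i]_\varphi$ for all $i$. If $g=xg_i\varphi(x)^{-1}$, then
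$$Ng=xNg_i\varphi(x)^{-1}\subseteq[g_i]_\varphi.$$
Thus every twisted class is a union of cosets of $N$.

It remains to count representations, which we do by the standard argument (see [FeT]). Let $\mathcal C$ be the $R$-dimensional space of complex functions on $G$ that are constant on twisted classes. Let $\pi$ run through representatives of the equivalence classes of finite-dimensional irreducible unitary representations of $G$, with spaces $U_\pi$. Consider the finite sums
$$u(g)=\sum_\pi\operatorname{tr}\bigl(A_\pi\pi(g)\bigr),\qquad A_\pi\in\operatorname{End}(U_\pi).\tag{2}$$
The matrix entries of pairwise inequivalent irreducible representations are linearly independent [CR, §27], so $u$ determines the $A_\pi$. Every function that factors through the finite group $G/N$ has the form (2). In particular, every member of $\mathcal C$ does.

For $x\in G$ we have
$$u\bigl(xg\varphi(x)^{-1}\bigr)=\sum_\pi\operatorname{tr}\bigl(\pi(\varphi(x))^{-1}A_\pi\pi(x)\,\pi(g)\bigr).$$
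So $u\in\mathcal C$ if and only if $A_\pi\pi(x)=\pi(\varphi(x))A_\pi$ for all $\pi$ and $x$. Therefore
$$\mathcal C\cong\bigoplus_\pi\operatorname{Hom}_G(\pi,\pi\circ\varphi).$$
By Schur's lemma, a summand has dimension $1$ if $\pi\circ\varphi\cong\pi$, and dimension $0$ otherwise. Comparing dimensions proves the theorem. ∎
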